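\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\symb}{sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ai}{\mathfrak{i}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
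\newcommand{\Gcm}[1]{\Gc^{[#1]}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
Let $K$ be a field containing a primitive $(\ell^n)^{\text{th}}$ root of unity, let $L=K(\sqrt[\ell^n]{K})$, and let $J_1\subset J_2\subset\cdots$ be the socle series of the Galois module $J=L^\times/\ell^n$.
Min\'a\v{c}, Swallow and Topaz describe $J_m/J_1$ by a cohomological obstruction, which can be computed in the quotient $\Gcm{m+1}_K$ of the maximal pro-$\ell$ Galois group by the $(m+1)^{\text{st}}$ term of its $\ell^n$-central series.
We determine the image of this obstruction and show that it splits off, uniformly in $m$.
As a result, the smaller group $\Gcm{m}_K$ determines $J_m/J_1$ for all $m\geq 3$.
We then prove that this is optimal, for every $\ell$, $n$ and $m$.
More generally, for $m\geq3$ and $a\geq 0$ we construct continuum many countable fields, containing all roots of unity, with isomorphic groups $\Gcm{m}_K$ and pairwise non-isomorphic modules $J_{a+m}/J_a$.
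In particular, over arbitrary fields no pro-$\ell$ Galois group of bounded nilpotency class determines $J$ or the $\ell^n$-meta-abelian Galois group.
\end{abstract}

\title[Nilpotent Galois Groups and Power Classes]{Nilpotent Galois Groups and the Socle Series of $(\ell^n)^{\text{th}}$ Power Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\[\text{\bf``How much of a Galois group does it take to know a Galois module?''}\]
For special fields, a very small quotient can be enough.
The function field of a variety of dimension at least two over $\ol{\F}_p$ is determined, up to inseparable extensions, by its pro-$\ell$ abelian-by-central Galois group for any $\ell\neq p$ \cite{BT}, \cite{Pop}.
The case of an arbitrary algebraically closed constant field has recently been announced in \cite{OAI}.
For a general field one cannot recover the field itself, but one may still hope to recover larger Galois groups, and the modules from which they are built.

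This paper concerns the module of power classes of the maximal Kummer extension.
For each term of its socle series, we find exactly how many steps of the central series of the Galois group are needed to determine that term over all fields.

\subsection{Overview}

Fix a prime $\ell$ and an integer $n\geq1$.
Let $K$ be a field containing a primitive $(\ell^n)^{\text{th}}$ root of unity, let $K(\ell)$ be its maximal pro-$\ell$ extension, and put $\Gc_K=\Gal(K(\ell)|K)$.
For a pro-$\ell$ group $\Gc$ we write
\[ \Gc^{(1,n)}=\Gc,\qquad \Gc^{(m+1,n)}=[\Gc,\Gc^{(m,n)}]\cdot(\Gc^{(m,n)})^{\ell^n},\qquad \Gcm{m,n}=\Gc/\Gc^{(m,n)}, \]
and we usually drop $n$ from the notation.
The ordinary lower central series and its quotients are denoted by $\Gc^{(m,\infty)}$ and $\Gcm{m,\infty}$.

By Chebolu--Efrat--Min\'a\v{c} \cite{CEM}, the group $\Gcm{3}_K$ determines the ring $H^*(K,\Z/\ell^n)$.
Min\'a\v{c}, Swallow and Topaz \cite{MST} asked to what extent it determines $\Gc_K$, with a view to constructing meta-abelian Galois groups of arbitrary fields from abelian-by-central ones.
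The module in question is $J=L^\times/\ell^n$, where $L=K(\sqrt[\ell^n]{K})$.
Their main theorem extends a result of Adem, Gao, Karagueuzian and Min\'a\v{c} \cite{AGKM}.
It uses the Merkurjev--Suslin theorem to identify the subquotient $J_m/J_1$ of the socle series with the kernel of an obstruction map $\Psi$, which can be computed in $\Gcm{m+1}_K$.
This left open whether a smaller quotient suffices, and in particular whether $\Gcm{3}_K$ determines all of $J$.

More is known for special fields.
For local fields and $n=1$, Eimer \cite{Eimer} described $J$ and computed its cohomology.
According to Pstr\k{a}gowski's recent preprint \cite{Pst}, every finitely generated $\Gc_K$ is of elementary type.
In the negative direction, Koymans and Pagano \cite{KP} used a back-and-forth argument to find distinct number fields with isomorphic two-step nilpotent Galois groups.
Merkurjev and Scavia \cite{MSformal} showed that Galois cochain algebras need not be formal.
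These results do not decide whether $\Gcm{3}_K$ determines $J$.

We show that $\Gcm{m}_K$ already determines $J_m/J_1$, and that no earlier quotient in the central series does.

\subsection{Notation}

We follow the notation of \cite{MST}.
Homomorphisms and cocycles are continuous, and subgroups and submodules of profinite objects are closed.
We write $M^\vee=\Hom(M,\Z/\ell^n)$, and cohomology has coefficients in $\Z/\ell^n$ unless others are shown.
We identify $\mu_{\ell^n}$ with $\Z/\ell^n$.

For a pro-$\ell$ group $\Gc$, put $H=\Gc^{(2)}$ and $G=\Gc/H$.
We assume that $G$ is a product of copies of $\Z/\ell^n$, as is the case for $\Gc=\Gc_K$.
Let $\Ic$ be the augmentation ideal of $\Lambda=\Z/\ell^n[[G]]$, and put
\[ J=H^1(H),\qquad J_m=\{\gamma\in J\ :\ \Ic^m\gamma=0\}\quad(m\geq0). \]
For $\Gc=\Gc_K$, Kummer theory gives $G=\Gal(L|K)$ and $J=L^\times/\ell^n$.

Each $\gamma\in J_m$ defines $\phi_\gamma\in\Hom_G(\Ic,J_{m-1})$ by $\phi_\gamma(\eta)=\eta\gamma$.
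Since $G$ is abelian, it acts on $\Hom_G(\Ic,J_{m-1})$ through its action on values, and $\gamma\mapsto\phi_\gamma$ embeds $J_m/J_1$ as a submodule.
For $\Gc=\Gc_K$, the theorem of \cite{MST} says that this submodule is the kernel of a map $\Psi$ to $H^3(G)$, which we recall in Definition \ref{defn:psi}.

An isomorphism of pairs $(G,M)\cong(G',M')$ consists of an isomorphism of groups and a compatible isomorphism of modules.
We say that $\Gcm{m}_K$ {\bf determines} $J_b/J_a$ if any two fields as above with isomorphic groups $\Gcm{m}_K$ have isomorphic pairs $(G,J_b/J_a)$.

\begin{thm}
\label{thm:split}
Let $K$ be a field containing a primitive $(\ell^n)^{\text{th}}$ root of unity.
\begin{enumerate}
\item For every $m\geq2$ there is an exact sequence of $G$-modules
\[ 0\to J_m/J_1\to\Hom_G(\Ic,J_{m-1})\xrightarrow{\ \Psi\ }H^3(G)\to K_3^M(K)/\ell^n\to0. \]
\item The subgroup $J_2/J_1$ of $\Hom_G(\Ic,J_1)$ has a complement. For any such complement $C$ and every $m\geq 2$, one has a decomposition of $G$-modules
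\[ \Hom_G(\Ic,J_{m-1})=(J_m/J_1)\oplus C. \]
\item For $m\geq3$, the group $\Gcm{m}_K$ determines $J_{m-1}$ and $J_m/J_1$.
\end{enumerate}
\end{thm}

Thus every homomorphism $\Ic\to J_{m-1}$ becomes a $\phi_\gamma$ after a correction with values in $J_1$.
To obtain the module $J_m/J_1$ from $J_{m-1}$, one needs $\Psi$ only on $\Hom_G(\Ic,J_1)$, where it depends only on $\Gcm{3}_K$.
Most of the paper is devoted to the converse.

\begin{thm}
\label{thm:family}
Let $m\geq3$ and $a\geq0$, and let $k_0$ be a countable algebraically closed field of characteristic different from $\ell$.
There is a family of $2^{\aleph_0}$ countable fields $K\supset k_0$ such that:
\begin{enumerate}
\item The groups $\Gcm{m,\infty}_K$ are all isomorphic. Hence so are the groups $\Gcm{m,n}_K$, for each $n$.
\item For each $n\geq1$, the pairs $(G,J_{a+m}/J_a)$ are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

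Together these give the exact thresholds.

\begin{thm}
\label{thm:sharp}
Let $m\geq3$ and $b\geq1$. For every $\ell$ and $n$:
\begin{enumerate}
\item $\Gcm{m}_K$ determines $J_b/J_1$ if and only if $m\geq b$.
\item $\Gcm{m}_K$ determines $J_b$ if and only if $m\geq b+1$.
\end{enumerate}
There is no $m$ for which $\Gcm{m}_K$, or even $\Gcm{m,\infty}_K$, determines the pair $(G,J)$ or the meta-abelian group $\Gc_K/H^{(2)}$.
\end{thm}

\begin{remark}
For $a\geq2$ and $m\geq 3$, the theorems show that $\Gcm{m}_K$ determines $J_b/J_a$ if $m\geq b$ and does not if $m\leq b-a$.
We do not decide the values of $m$ in between.
Also, the groups $\Gc_K$ in Theorem \ref{thm:family} are not finitely generated, and we make no claim of optimality among fields with finitely many power classes.
\end{remark}

Theorem \ref{thm:split} rests on the norm residue theorem in degree three (\S\ref{sec:split}).
For Theorem \ref{thm:family} we fix a large finite elementary abelian quotient $\Delta$ of the Galois group.
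In \S\ref{sec:fields} we enlarge our fields in turn, each one acquiring the nilpotent quotient of the previous one, while we control the $\Delta$-modules which are added along the way.
The tools are the flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, recalled in \S\ref{sec:lattices}, and the construction of Galois extensions by permuting variables \cite{Wat}.
Lemma \ref{lem:realize} is modelled on the computation of negligible classes by Merkurjev and Scavia \cite{MSneg}.
In \S\ref{sec:invariants} we tell the resulting modules apart using directions in $\ol{\F}_\ell[\Delta]$ which are not defined over $\F_\ell$, in the spirit of Carlson's rank varieties \cite{Car}.

\section{Splitting the Obstruction}
\label{sec:split}

Pontryagin duality gives $H^1(H,\Lambda^\vee)^G=J$ and $H^1(H,\Ic^\vee)^G=\Hom_G(\Ic,J)$.
Under these identifications, $\gamma\mapsto\phi_\gamma$ is induced by the surjection in
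\begin{equation}
\label{eq:aug}
0\to\Z/\ell^n\to\Lambda^\vee\to\Ic^\vee\to0 .
\end{equation}

\begin{defn}
\label{defn:psi}
Let $d_2$ be the differential in the Hochschild--Serre spectral sequence of $H\subset\Gc$, and let $\delta$ be the connecting map of \eqref{eq:aug}. We put
\[ \Psi\colon\Hom_G(\Ic,J)\xrightarrow{d_2}H^2(G,\Ic^\vee)\xrightarrow{\delta}H^3(G). \]
\end{defn}

By naturality, the restriction of $\Psi$ to $\Hom_G(\Ic,J_{m-1})$ is the map defined in \cite{MST}.
Put $V=H^1(G)$, so that $\Hom_G(\Ic,J_1)=V\otimes J_1$.
We will use the following formula from \cite[\S3]{MST}, in which $d_2$ is the differential $J_1\to H^2(G)$:
\begin{equation}
\label{eq:psi}
\Psi(x\otimes\gamma)=-x\cup d_2(\gamma)\qquad(x\in V,\ \gamma\in J_1).
\end{equation}

The next proposition is a form of the seven-term exact sequence; compare \cite[\S3]{AGKM}.
It contains the criterion of \cite{MST}, and measures its failure for a general $\Gc$.

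\begin{prop}
\label{prop:kernel}
Every $\phi_\gamma$ lies in $\ker\Psi$, and
\[ \frac{\ker\Psi}{\{\phi_\gamma:\gamma\in J\}}\cong\frac{\ker(H^2(\Gc)\to H^2(H))}{\Imm(H^2(G)\to H^2(\Gc))}. \]
Moreover, the image of $\Psi$ inflates to zero in $H^3(\Gc)$.
\end{prop}
\begin{proof}
The $G$-module $\Lambda^\vee$ is coinduced.
Hence $\delta\colon H^i(G,\Ic^\vee)\to H^{i+1}(G)$ is bijective for $i\geq1$, and $H^1(\Gc,\Lambda^\vee)\to H^1(H,\Lambda^\vee)^G$ is bijective.
It follows that
\[ \ker\Psi=\ker d_2=H^1(\Gc,\Ic^\vee)/H^1(G,\Ic^\vee), \]
and that the $\phi_\gamma$ form the image of $H^1(\Gc,\Lambda^\vee)$ in this group.
By \eqref{eq:aug} and Shapiro's lemma, the cokernel of $H^1(\Gc,\Lambda^\vee)\to H^1(\Gc,\Ic^\vee)$ is the kernel of $H^2(\Gc)\to H^2(H)$.
The image of $H^1(G,\Ic^\vee)\cong H^2(G)$ in it is the image of inflation.
The last claim holds because inflation kills the image of $d_2$ and commutes with $\delta$.
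\end{proof}

For the rest of this section $\Gc=\Gc_K$.
We use the theorem of Merkurjev--Suslin and Rost--Voevodsky \cite{MerSus}, \cite{Voe}: cup product induces isomorphisms $K_i^M(K)/\ell^j\cong H^i(K,\Z/\ell^j)$ for $j\leq n$.
Only the degrees $i\leq3$ are needed.
Since $V=H^1(K)=K^\times/\ell^n$, the inflation $H^i(G)\to H^i(K)$ is surjective.
Let $\Rc_i$ be its kernel.
As $H^1(K(\ell))=0$, the map $H^2(\Gc_K)\to H^2(K)$ is injective, so the five-term sequence gives an isomorphism $d_2\colon J_1\to\Rc_2$.

\begin{lem}
\label{lem:relations}
The $\Z/\ell^n$-modules $\Rc_2$ and $\Rc_3$ are free, and $\Rc_3$ is spanned by $V\cup\Rc_2$.
\end{lem}
\begin{proof}
The K\"unneth formula and a passage to the limit show that $H^i(G)$ is free and that $H^3(G)$ is spanned by $V\cup H^2(G)$.

The reduction maps $H^i(K)\to H^i(K,\Z/\ell)$ are surjective, as symbols lift.
Hence the inclusion $\Z/\ell^{n-1}\to\Z/\ell^n$ is injective on cohomology.
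A class in $H^i(K)$ which is killed by $\ell$ therefore has zero reduction modulo $\ell^{n-1}$.
So it comes from $H^i(K,\Z/\ell)$, and by the same surjectivity it is a multiple of $\ell^{n-1}$.
Every $\Z/\ell^n$-module is a direct sum of cyclic ones, so $H^i(K)$ is free.
Thus $\Rc_i$ is a direct summand of $H^i(G)$, and is free.

Let $\omega\in\Rc_3$.
The group $H^2(G)$ is spanned by $\Rc_2$ and $V\cup V$.
So, modulo the span of $V\cup\Rc_2$, the class $\omega$ is the image of a tensor in $V^{\otimes3}$.
This tensor vanishes in $H^3(K)=K_3^M(K)/\ell^n$.
It is therefore a sum of tensors of the forms $x\otimes(y)\otimes(1-y)$ and $(y)\otimes(1-y)\otimes x$, with $x\in V$ and $y\in K\smallsetminus\{0,1\}$.
The image of each of these lies in $V\cup\Rc_2$.
\end{proof}

\begin{prop}
\label{prop:split}
Parts (1) and (2) of Theorem \ref{thm:split} hold.
\end{prop}
\begin{proof}
If $\phi_\gamma$ has values in $J_{m-1}$ then $\gamma\in J_m$.
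So by Proposition \ref{prop:kernel}, the kernel of $\Psi$ on $\Hom_G(\Ic,J_{m-1})$ is $J_m/J_1$, and its image lies in $\Rc_3$.
By \eqref{eq:psi} and Lemma \ref{lem:relations}, $\Psi$ already maps $\Hom_G(\Ic,J_1)$ onto $\Rc_3$.
This proves exactness.
For $\sigma\in G$ we have $(\sigma-1)\phi=\phi_{\phi(\sigma-1)}$, so $\Psi$ is equivariant for the trivial action on $H^3(G)$.

Since $\Rc_3$ is free, the surjection $\Hom_G(\Ic,J_1)\to\Rc_3$ splits.
Any complement $C$ of its kernel is a $G$-submodule, because $G$ acts trivially on $\Hom_G(\Ic,J_1)$.
As $\Psi$ maps $C$ isomorphically onto $\Rc_3$, part (2) follows from part (1).
\end{proof}

In particular, the description of $J_2/J_1$ in \cite{AGKM} and \cite{MST} extends to the next layer.

\begin{cor}
For $m\geq2$ there is a canonical isomorphism of $G$-modules
\[ J_m/J_2\cong\Hom_G(\Ic,J_{m-1})/\Hom_G(\Ic,J_1). \]
The group $J_3/J_2$ is the intersection of the kernels of the two cup product maps
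\[ H^2(G)\otimes\Rc_2\longleftarrow V\otimes V\otimes\Rc_2\longrightarrow V\otimes H^3(G). \]
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:split}(2).
Since $\Hom_G(\Ic,M)$ is the group of $1$-cocycles $G\to M$, it identifies $J_3/J_2$ with the kernel of the connecting map
\[ V\otimes (J_2/J_1)=H^1(G,J_2/J_1)\to H^2(G,J_1)=H^2(G)\otimes\Rc_2. \]
The source is the kernel of the right-hand map, by \eqref{eq:psi}.
The free module $J_1$ is injective over $\Z/\ell^n$, so $J_2\to J_2/J_1$ has an additive section.
Computed with this section, the connecting map sends $f$ to the cocycle $(\sigma,\tau)\mapsto(\sigma-1)f(\tau)$.
Up to sign this is the left-hand map.
\end{proof}

\section{Flasque Lattices}
\label{sec:lattices}

Let $\Delta=(\Z/\ell)^r$, and let $\ai$ be the augmentation ideal of $\Z_\ell[\Delta]$.
A {\bf lattice} is a $\Z_\ell[\Delta]$-module $F$ which is free of finite rank over $\Z_\ell$; we write $F^*=\Hom(F,\Z_\ell)$.
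A {\bf permutation lattice} is a finite sum of lattices $\Z_\ell[\Delta/U]$ with $U\leq\Delta$.
A lattice $F$ is {\bf flasque} if $H^1(U,F^*)=0$ for all $U\leq\Delta$.
This group is the cokernel of $\Hom(F_U,\Q_\ell)\to\Hom(F_U,\Q_\ell/\Z_\ell)$, so it is equivalent to ask that all the coinvariants $F_U$ be torsion-free.
The first lemma is the $\ell$-adic form of a construction from \cite{CTS}.

\begin{lem}
\label{lem:flasque}
For every finitely generated $\Z_\ell[\Delta]$-module $Z$ there is an exact sequence
\[ 0\to P\to F(Z)\to Z\to0 \]
with $P$ a permutation lattice and $F(Z)$ a flasque lattice.
Every map from a flasque lattice to $Z$ lifts to $F(Z)$.
\end{lem}
\begin{proof}
Write $Z=F_0/R$ with $F_0$ free of finite rank.
Choose a permutation lattice $P$ and a map $P^*\to R^*$ which is surjective on $U$-invariants for all $U$.
Its dual $R\to P$ is injective with torsion-free cokernel.
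So the pushout $F(Z)=(F_0\oplus P)/R$ is a lattice, and it is an extension of $Z$ by $P$.
The sequence $0\to F(Z)^*\to F_0^*\oplus P^*\to R^*\to0$ is exact on $U$-invariants, and its middle term has trivial $H^1$.
Hence $F(Z)$ is flasque.
Finally, $\Ext^1_{\Z_\ell[\Delta]}(F,\Z_\ell[\Delta/U])=H^1(U,F^*)=0$ for any flasque $F$.
\end{proof}

We fix such a sequence for each $Z$.
The next lemma will allow us to split off the large summands of $P$, modulo a fixed power of $\ai$.

\begin{lem}
\label{lem:large}
Let $c\geq1$, and let $P$ be a sublattice of a lattice $F$ with $\ai^cF\subset P$.
Suppose that $P=P'\oplus P''$, where $P''$ is a sum of lattices $\Z_\ell[\Delta/U]$ with $\Delta/U$ of rank at least $2c$.
Then the projection $P\to P''/(\ell,\ai^c)P''$ extends to a $\Delta$-homomorphism on $F$.
\end{lem}
\begin{proof}
Treating each summand separately, we may assume that $P''$ is the module of functions $(\Z/\ell)^j\to\Z_\ell$, with $j\geq 2c$.
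Let $\sigma_1,\dots,\sigma_j$ be the unit shifts.
Since $\Q_\ell[\Delta]$ is semisimple, the projection $P\to P''$ extends to a $\Delta$-homomorphism $F\to\Q_\ell\otimes P''$.
Its image $F''$ satisfies $\ai^cF''\subset P''$.

Represent the coordinates by $x_i\in\{0,\dots,\ell-1\}$.
By Newton interpolation, the functions $f_\nu=\prod_i\binom{x_i}{\nu_i}$ with $0\leq\nu_i<\ell$ form a basis of $P''$.
The coefficient of $f_\nu$ in a function $f$ is the value at $0$ of $\prod_i(\sigma_i-1)^{\nu_i}f$.
For $f\in F''$ this coefficient is integral whenever $\sum_i\nu_i\geq c$.

Let $T$ be the $\Q_\ell$-span of the functions which depend on fewer than $c$ coordinates.
It is $\Delta$-stable, and a basis consists of those $f_\nu$ for which fewer than $c$ of the $\nu_i$ are non-zero.
Hence $F''\subset P''+T$, and $P''\cap T$ is the $\Z_\ell$-span of these $f_\nu$.
Each of them is fixed by at least $c$ of the $\sigma_i$.
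It therefore lies in the image of a product of $c$ elements $1+\sigma_i+\dots+\sigma_i^{\ell-1}\in(\ell,\ai)$.
Thus $P''\cap T\subset(\ell,\ai^c)P''$, and the map $P''\to P''/(\ell,\ai^c)P''$ extends to $P''+T$ by zero on $T$.
\end{proof}

\section{Fields with a Common Nilpotent Quotient}
\label{sec:fields}

Fix $m\geq3$, $k_0$ and $\Delta=(\Z/\ell)^r$.
In this section all fields are countable and contain $k_0$, and we identify $\mu_{\ell^\infty}$ with $\Q_\ell/\Z_\ell$.
For a pro-$\ell$ group $\Gamma$ and a profinite $\Z_\ell[\Delta]$-module $Z$ we abbreviate
\[ \ol\Gamma=\Gamma^{[m,\infty]},\qquad\ol Z=Z/\ai^{m-1}Z. \]
Note that $\ol{Z\rtimes\Delta}=\ol Z\rtimes\Delta$.

A {\bf marked group} is a countably based pro-$\ell$ group $\Gamma$ with a surjection onto $\Delta$.
We write $N_\Gamma$ for the kernel and $\Gamma(U)$ for the preimage of $U\leq\Delta$.
A morphism of marked groups is a \emph{surjective} homomorphism over $\Delta$.
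A {\bf marked field} is a field $K$ with a marking of $\Gc_K$.

\begin{defn}
For a morphism $f\colon\Gamma'\to\Gamma$ with kernel $R$, let $Z(f)$ be the $\Delta$-module $R/[R,N_{\Gamma'}]$.
We call $f$ {\bf weakly split}, with module $Z(f)$, if the projection $R\to Z(f)$ extends to a $1$-cocycle $c_f\colon\Gamma'\to Z(f)$.
\end{defn}

\begin{lem}
\label{lem:formal}
Let $f\colon\Gamma'\to\Gamma$ be weakly split.
\begin{enumerate}
\item The pair $(f,c_f)$ induces $\Gamma'(U)^{\rm ab}\cong\Gamma(U)^{\rm ab}\times Z(f)_U$ for all $U\leq\Delta$, compatibly with the action of $\Delta$.
\item The morphism $\ol f\colon\ol{\Gamma'}\to\ol\Gamma$ is weakly split with module $\ol{Z(f)}$.
\item If $\Gamma_0\leftarrow\Gamma_1\leftarrow\cdots$ is a finite or infinite sequence of weakly split morphisms with modules $Z_i$, then $\varprojlim\Gamma_i\to\Gamma_0$ is weakly split with module $\prod_iZ_i$.
\end{enumerate}
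\end{lem}
\begin{proof}
We use throughout that a cocycle with values in a $\Delta$-module restricts to an equivariant homomorphism on the kernel of the marking.

The pair $(c_f,f)$ identifies $\Gamma'/[R,N_{\Gamma'}]$ with $Z(f)\rtimes\Gamma$, which gives (1).

For (2), the kernel of $\ol f$ is the image of $R$, so $Z(\ol f)$ is a quotient of $Z(f)$.
It is killed by $\ai^{m-1}$.
The homomorphism $\Gamma'\to\ol{Z(f)}\rtimes\Delta$ defined by $c_f$ factors through $\ol{\Gamma'}$.
This gives both an inverse to $\ol{Z(f)}\to Z(\ol f)$ and the required cocycle.

For (3), let $g\colon\Gamma''\to\Gamma'$ be weakly split.
The sequence $Z(g)\to Z(fg)\to Z(f)\to0$ is exact.
It follows that the cocycle $(c_g,c_f\circ g)$ induces an isomorphism $Z(fg)\to Z(g)\times Z(f)$.
Now use induction and pass to the limit.
\end{proof}

\begin{lem}
\label{lem:realize}
Let $K$ be a marked field and $f\colon\Gamma\to\Gc_K$ a morphism.
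Assume that $\Gamma(U)^{\rm ab}$ is torsion-free for all $U\leq\Delta$.
Then there is an extension $K'|K$ such that the restriction $\Gc_{K'}\to\Gc_K$ factors as $f\circ g$, where $g\colon\Gc_{K'}\to\Gamma$ is weakly split and $Z(g)$ is a countable product of permutation lattices.
\end{lem}
\begin{proof}
Choose a countable basis $(\Gamma_i)_i$ of open normal subgroups of $\Gamma$.
Let $\Omega$ be the field of rational functions over $K(\ell)$ in variables indexed by $\coprod_i\Gamma/\Gamma_i$.
The group $\Gamma$ acts on $K(\ell)$ through $f$ and permutes the variables.
The action on $\Omega$ is faithful with open stabilizers, so $\Omega$ is Galois over $K'=\Omega^\Gamma$ with group $\Gamma$.
We obtain a surjection $g\colon\Gc_{K'}\to\Gamma$ with kernel $R=\Gc_\Omega$, and $f\circ g$ is the restriction map.

The group $\Div=\Omega^\times/K(\ell)^\times$ is free abelian on the irreducible polynomials up to scalars, and $\Gamma$ permutes this basis with finite orbits.
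As $K(\ell)^\times$ is $\ell$-divisible, Kummer theory gives $\Hom(R,\Q_\ell/\Z_\ell)=\Div\otimes\Q_\ell/\Z_\ell$.
So the Pontryagin dual of $Z(g)$ is $\Div^{N_\Gamma}\otimes\Q_\ell/\Z_\ell$.
The $N_\Gamma$-orbit sums form a basis of $\Div^{N_\Gamma}$ which is permuted by $\Delta$.
Choose $h_j\in\Omega^\times$ whose classes represent the $\Delta$-orbits on this basis, and let $U_j$ be the stabilizers of these classes.
Then
\[ Z(g)=\prod_j\Z_\ell[\Delta/U_j], \]
and the coordinate at the trivial coset in the $j^{\text{th}}$ factor is the Kummer character $\kappa_j\colon R\to\Z_\ell$ of $h_j$.
By Shapiro's lemma, it remains to extend each $\kappa_j$ to a homomorphism $\Gc_{K'}(U_j)\to\Z_\ell$.

We drop the index $j$.
The map $\sigma\mapsto\sigma h/h$ is a cocycle $\Gamma(U)\to K(\ell)^\times$.
The module $K(\ell)^\times/\mu_{\ell^\infty}$ is uniquely $\ell$-divisible, so its $H^1$ vanishes.
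After multiplying $h$ by a constant, which does not change $\kappa$, the cocycle takes its finitely many values in $\mu_{\ell^\infty}$.
Then $h^{\ell^i}$ is fixed by $\Gamma(U)$ for some $i$.
Its Kummer character $\kappa'\colon\Gc_{K'}(U)\to\Z_\ell$ restricts to $\ell^i\kappa$ on $R$.
Hence $\kappa'$ modulo $\ell^i$ factors through $\Gamma(U)^{\rm ab}$.
This group is torsion-free, so it is a product of copies of $\Z_\ell$, and the induced map to $\Z/\ell^i$ lifts to $\chi\colon\Gamma(U)\to\Z_\ell$.
Now $\ell^{-i}(\kappa'-\chi\circ g)$ extends $\kappa$.
\end{proof}

\begin{lem}
\label{lem:step}
Let $K$ be a marked field, and let $\alpha\colon Q\to\ol{\Gc_K}$ be weakly split, with $Q=\ol Q$.
Let $F$ be a countable product of flasque lattices, and suppose that $\ol F\cong Z(\alpha)\times Z'$.
Then there are an extension $K'|K$ and a countable product $\Pi$ of permutation lattices such that:
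\begin{enumerate}
\item The restriction $\Gc_{K'}\to\Gc_K$ is weakly split with module $F\times\Pi$.
\item The map $\ol{\Gc_{K'}}\to\ol{\Gc_K}$ factors as $\alpha\circ\beta$, where $\beta\colon\ol{\Gc_{K'}}\to Q$ is weakly split with module $Z'\times\ol\Pi$.
\end{enumerate}
\end{lem}
\begin{proof}
The projection $Z'\rtimes Q\to Q$ is weakly split with module $Z'$, and $\ol{Z'\rtimes Q}=Z'\rtimes Q$.
By Lemma \ref{lem:formal}(3) we may replace $Q$ by $Z'\rtimes Q$, and so assume that $Z(\alpha)=\ol F$.
The cocycle $c_\alpha$ then defines a homomorphism $Q\to\ol F\rtimes\Delta$. Put
\[ \Gamma=\Gc_K\times_{\ol{\Gc_K}}Q\times_{\ol F\rtimes\Delta}(F\rtimes\Delta). \]
Its projections to $\Gc_K$ and to $Q$ are surjective.

Let $R=\ker\alpha$.
The kernel of the projection $f\colon\Gamma\to\Gc_K$ is $R_1=R\times_{\ol F}F$.
The subgroup $[R_1,N_\Gamma]$ equals $[R,N_Q]\times0$, which is the kernel of the surjection $R_1\to F$.
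Hence $Z(f)=F$, and the third projection shows that $f$ is weakly split.
The groups $\Gc_K(U)^{\rm ab}$ are torsion-free, since their duals are divisible by Kummer theory.
The groups $F_U$ are torsion-free as well.
By Lemma \ref{lem:formal}(1), we can apply Lemma \ref{lem:realize} to $f$.
We obtain $K'$ and $g\colon\Gc_{K'}\to\Gamma$, and (1) holds with $\Pi=Z(g)$.

The kernel of $\Gamma\to Q$ is $\Gc_K^{(m,\infty)}\times1\times\ai^{m-1}F$, and it contains $\Gamma^{(m,\infty)}$.
Conversely, $\Gamma^{(m,\infty)}$ surjects onto $\Gc_K^{(m,\infty)}$, and it contains the $(m-1)$-fold commutator
\[ [\Gamma,[\Gamma,\dots,[\Gamma,R_1]\dots]]=1\times1\times\ai^{m-1}F. \]
Hence $\ol\Gamma=Q$, and (2) holds with $\beta=\ol g$ by Lemma \ref{lem:formal}(2).
\end{proof}

Call a lattice $F$ {\bf shallow} if $\ai^{m-1}F$ is contained in a permutation sublattice of $F$.
Permutation lattices are shallow, and so is $F(Z)$ whenever $\ai^{m-1}Z=0$.

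\begin{prop}
\label{prop:tree}
Let $E_1,E_2,\dots$ be flasque lattices.
There are marked fields $K_S$, indexed by the subsets $S\subset\{1,2,\dots\}$, such that:
\begin{enumerate}
\item The groups $\ol{\Gc_{K_S}}$ are all isomorphic.
\item There is a weakly split morphism $\Gc_{K_S}\to\Z_\ell^r$ whose module is the product of $\prod_{j\in S}E_j$ and countably many shallow lattices.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Zc$ be the class of direct summands of the modules $\ol F$, for $F$ a flasque lattice.
If $Z\in\Zc$, then $Z$ is also a direct summand of $\ol{F(Z)}$.
Indeed, the projection $F\to Z$ lifts to $F(Z)$ by Lemma \ref{lem:flasque}, and the composite $Z\to\ol F\to\ol{F(Z)}\to Z$ is the identity.

List the finite binary strings in order of length as $s_0,s_1,\dots$, with $s_0$ empty.
We construct marked fields $K_{s_i}$, with $Q_i:=\ol{\Gc_{K_{s_i}}}$, and weakly split morphisms $Q_i\to Q_{i-1}$ whose modules are countable products of members of $\Zc$.

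Let $K_{s_0}$ be the henselization of $k_0(x_1,\dots,x_r)$ at the lexicographic valuation with value group $\Z^r$ and residue field $k_0$.
Then $\Gc_{K_{s_0}}=\Z_\ell^r$, and we mark this group by reduction modulo $\ell$.

Let $i\geq1$, and let $s_p$ be the string obtained from $s_i$ by deleting its last digit.
The composite $\alpha\colon Q_{i-1}\to Q_p$ is weakly split, and $Z(\alpha)$ is a countable product $\prod_\nu Z_\nu$ with $Z_\nu\in\Zc$.
Put
\[ F=\begin{cases}\prod_\nu F(Z_\nu)&\text{if $s_i$ ends in $0$,}\\ E_j\times\prod_\nu F(Z_\nu)&\text{if $s_i$ ends in $1$ and has length $j$.}\end{cases} \]
By the first paragraph, $\ol F\cong Z(\alpha)\times Z'$, where $Z'$ is a countable product of members of $\Zc$.
Lemma \ref{lem:step}, applied to $K_{s_p}$, gives $K_{s_i}\supset K_{s_p}$ and $Q_i\to Q_{i-1}$.
The composite $Q_i\to Q_p$ is induced by restriction.

Regard $S$ as an infinite binary string, and let $K_S$ be the union of the fields $K_s$ over its initial segments $s$.
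Then $\Gc_{K_S}=\varprojlim_s\Gc_{K_s}$.
Part (2) follows from Lemmas \ref{lem:step}(1) and \ref{lem:formal}(3).
The initial segments of $S$ are cofinal in our list, so $\ol{\Gc_{K_S}}=\varprojlim_iQ_i$ does not depend on $S$.
\end{proof}

\section{Module Invariants}
\label{sec:invariants}

Fix $m\geq3$ and $a\geq0$.
We now choose $\Delta$ and the lattices $E_j$ so that $S$ can be read off from $J_{a+m}/J_a$ and the marking.
Put
\[ e=a+m,\qquad d=2e+2,\qquad r=ed, \]
and let $\sigma_{ij}$, for $1\leq i\leq e$ and $0\leq j<d$, be a basis of $\Delta$.
Let $k=\ol{\F}_\ell$ and $A=k[\Delta]$, with augmentation ideal $\nf$.
We view $A$ as a quotient of the graded polynomial ring $k[t]=k[t_{ij}]$ through $t_{ij}\mapsto\sigma_{ij}-1$.
For a finitely generated $\Z_\ell[\Delta]$-module $F$ we write $F_k=k\otimes F$.

Let $\Theta$ be the set of elements of $k$ of degree at least $d$ over $\F_\ell$.
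For $\theta\in\Theta$ consider the surjection
\[ p_\theta\colon A\to k[u_1,\dots,u_e]/(u_1^2,\dots,u_e^2),\qquad t_{ij}\mapsto\theta^ju_i. \]
Let $\af_\theta$ be its kernel and put $W_\theta=A/\af_\theta$.
The preimage of $\af_\theta$ in $k[t]$ is generated by the forms $t_{ij}-\theta^jt_{i0}$ and $t_{i0}^2$, and $\nf^{e+1}\subset\af_\theta$.
Let $\epsilon_\theta\colon k[t]_e\to k$ send a form $w$ of degree $e$ to the coefficient of $u_1\cdots u_e$ in $p_\theta(w)$.

\begin{lem}
\label{lem:generic}
Let $\theta\in\Theta$.
\begin{enumerate}
\item If $1\neq\sigma\in\Delta$, then $\sigma-1\notin\af_\theta+\nf^2$.
\item If $\Delta/U$ has rank less than $d$, then $\nf\cdot k[\Delta/U]=\af_\theta\cdot k[\Delta/U]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\sigma=\prod\sigma_{ij}^{c_{ij}}$, the linear part of $p_\theta(\sigma-1)$ is $\sum_i(\sum_jc_{ij}\theta^j)u_i$.
As $1,\theta,\dots,\theta^{d-1}$ are independent over $\F_\ell$, this gives (1).
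In (2), for each $i$ the group $U$ contains an element $\sigma\neq1$ of $\langle\sigma_{i0},\dots,\sigma_{i,d-1}\rangle$, and $p_\theta(\sigma-1)$ is a non-zero multiple of $u_i$.
So $\nf$ is generated by $\af_\theta$ and the elements $\sigma-1$ with $\sigma\in U$.
\end{proof}

Let $Z_\theta$ be the finite module $\F_\ell(\theta)[u_1,\dots,u_e]/(u_i^2)$, on which $\sigma_{ij}$ acts as $1+\theta^ju_i$.
Then $(Z_\theta)_k=\bigoplus_{\theta'}W_{\theta'}$, where $\theta'$ runs over the conjugates of $\theta$ over $\F_\ell$.

\begin{defn}
Let $F$ be a lattice.
A {\bf character} of $F$ is an $A$-linear map $F_k\to k=A/\nf$.
It is {\bf liftable} if it lifts to an $A$-linear map $F_k\to A/\nf^{e+1}$.
An element $x\in F_k$ is {\bf $\theta$-small} if $\lambda x\in(\af_\theta+\nf^m)F_k$ for some $\lambda\in A$ with $\lambda\notin\af_\theta+\nf^m$.
\end{defn}

\begin{lem}
\label{lem:key}
Let $\theta\in\Theta$.
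\begin{enumerate}
\item Suppose that $F$ is shallow, or that $F=F(Z_{\theta'})$ with $\theta'\in\Theta$ not conjugate to $\theta$.
Then every character of $F$ which kills all $\theta$-small elements is liftable.
\item The character $F(Z_\theta)_k\to W_\theta\to k$ is not liftable.
\end{enumerate}
\end{lem}
\begin{proof}
In each case we have an exact sequence $0\to P\to F\to Z\to0$ with $P$ a permutation lattice and $\ai^{e+1}Z=0$.
Since $H_1(\Delta,Z)$ is torsion and $P_\Delta$ is torsion-free, the map $P_\Delta\to F_\Delta$ is injective.
In other words, $P\cap\ai F=\ai P$.
Let $\tilde P$ be the image of $P_k$ in $F_k$.
In the shallow case we take $P\supset\ai^{m-1}F$, and obtain
\begin{equation}
\label{eq:shallow}
\nf^{m-1}F_k\subset\nf\tilde P.
\end{equation}
In the other cases, $\ai F/\ai P\to Z$ is an injection of $\F_\ell$-vector spaces.
It stays injective after tensoring with $k$, and then factors through a surjection onto $\nf F_k/\nf\tilde P$. Hence
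\begin{equation}
\label{eq:inject}
\nf F_k/\nf\tilde P\to Z_k\quad\text{is injective.}
\end{equation}

(1) Write $P=P'\oplus P''$, where $P''$ collects the summands $\Z_\ell[\Delta/U]$ with $\Delta/U$ of rank at least $d$.
Smallness and characters depend only on $M=F_k/\nf^{e+1}F_k$.
By Lemma \ref{lem:large} with $c=e+1$, we have
\[ M=M'\oplus P''_k/\nf^{e+1}P''_k, \]
where $M'$ contains the image $M'_0$ of $P'_k$.
The projection of $\nf\tilde P$ to $M'$ is $\nf M_0'$, which equals $\af_\theta M'_0$ by Lemma \ref{lem:generic}(2).

We claim that $M'$ is spanned by $\theta$-small elements.
In the shallow case, \eqref{eq:shallow} gives $\nf^{m-1}M'\subset\af_\theta M'$, while $\nf^{m-1}\not\subset\af_\theta+\nf^m$.
So every element of $M'$ is small.
In the other case $M'$ surjects onto $Z_k$.
It is therefore spanned by elements $x$ whose image lies in a single summand $W_{\theta''}$, where $\theta''\neq\theta$.
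The element $\lambda=t_{11}-\theta''t_{10}$ kills $W_{\theta''}$ and does not lie in $\af_\theta+\nf^2$.
By \eqref{eq:inject} we have $\lambda x\in\af_\theta M'$, so $x$ is small.

By Lemma \ref{lem:generic}(1), the standard generator of a summand $\Z_\ell[\Delta/U]$ of $P''$ with $U\neq1$ is small as well.
A character which kills the small elements thus factors through a projection of $M$ onto a free $A/\nf^{e+1}$-module.
Such a character is liftable.

(2) Suppose that $\xi\colon F_k\to A/\nf^{e+1}$ is a lift.
The character kills $\tilde P$, so $\xi(\nf\tilde P)\subset\nf^2/\nf^{e+1}$.
Choose $x\in F_k$ with image $1\in W_\theta\subset Z_k$, and put $\lambda=t_{11}-\theta t_{10}$.
By \eqref{eq:inject} we have $\lambda x\in\nf\tilde P$, so $\lambda\xi(x)\in\nf^2/\nf^{e+1}$.
This is impossible, because $\xi(x)$ is a unit and $\lambda\notin\nf^2$.
\end{proof}

The space $k[t]_e$ is finite-dimensional.
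So we can choose a finite set $\Theta_0\subset\Theta$ such that every $\epsilon_\theta$ is a linear combination of the $\epsilon_{\theta'}$ with $\theta'\in\Theta_0$.
Choose $\theta_1,\theta_2,\dots\in\Theta$ with distinct degrees, all larger than the degrees which occur in $\Theta_0$.
Apply Proposition \ref{prop:tree} to the lattices $E_j=F(Z_{\theta_j})$.

For the rest of this section, fix $S$ and $n$, and put $\Gc=\Gc_{K_S}$ and $N=N_\Gc\supset H$.
Let $F_S$ be the module in Proposition \ref{prop:tree}(2). By Lemma \ref{lem:formal}(1),
\begin{equation}
\label{eq:Nab}
N^{\rm ab}=N_0\times F_S,
\end{equation}
where $N_0=\ell\Z_\ell^r$ is a trivial, hence shallow, lattice.
The projection to $F_S$ is the restriction of a cocycle on $\Gc$.
Modulo $(\ell^n,\ai)F_S$ this cocycle is a homomorphism to an abelian group killed by $\ell^n$, so it vanishes on $H$. Therefore
\begin{equation}
\label{eq:imageH}
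\Imm(H\to N^{\rm ab})\subset N_0+\ai F_S+\ell^nF_S.
\end{equation}

Let $B=H/H^{(2)}$ be the Pontryagin dual of $J$.
Then $X=\Ic^aB/\Ic^eB$ is the dual of $J_{a+m}/J_a$.
Let $X_N$ and $B_N$ be the coinvariants under $N$, give $k$ the discrete topology, and put
\[ \Dc=\Hom(X_N,k). \]
This is an $A$-module through $(\sigma\psi)(x)=\psi(\sigma x)$, and $\nf^m\Dc=0$.
It depends only on the pair $(G,J_{a+m}/J_a)$ and the surjection $G\to\Delta$.
For an ideal $\af$ of $A$, let $\Dc[\af]$ be the submodule killed by $\af$.

We relate $\Dc$ to $N^{\rm ab}$ by taking commutators $[g,x]=gxg^{-1}x^{-1}$.
For each variable $t=t_{ij}$, choose a lift $g_t\in\Gc$ of $\sigma_{ij}$.
The group $B_N=H/[H,N]H^{\ell^n}$ is centralized by $N$, so
\[ \beta_t\colon N^{\rm ab}\to B_N,\qquad x\mapsto[g_t,x] \]
is a homomorphism.
It is unchanged if $g_t$ is multiplied by an element of $H$, in particular if $g_t$ is conjugated.
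Hence it is $\Delta$-equivariant.
For $h\in H$, the element $\beta_t(h)$ is $t$ times the class of $h$ in $B_N$.
Taking $h=[g_{t'},x]$, whose class in $N^{\rm ab}$ is $t'x$, we find
\begin{equation}
\label{eq:symmetric}
t\beta_{t'}=t'\beta_t .
\end{equation}

For a monomial $w$ of degree at least $a$, multiplication by the corresponding product of elements $g_t-1$ induces a $\Delta$-homomorphism $\omega_w\colon B_N\to X_N$.
For a monomial $w$ of degree at least $a+1$, choose a factorization $w=w't$ and put
\[ \tau_w=\omega_{w'}\circ\beta_t\colon N^{\rm ab}\to X_N. \]
By \eqref{eq:symmetric}, this is independent of the factorization when $\deg w\geq a+2$.
Consequently $\tau_{vw}=v\tau_w$ for all monomials $v$.
Also $\tau_w(h)=\omega_w(h)$ for $h\in H$.

\begin{defn}
The {\bf symbol} of $\psi\in\Dc$ is the $k$-linear map
\[ \symb(\psi)\colon k[t]_e\to\Hom(N^{\rm ab},k) \]
which sends a monomial $w$ to $\psi\circ\tau_w$.
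\end{defn}

For a form $\lambda$ of degree $m-1$ and a monomial $w$ of degree $a+1$, we have
\begin{equation}
\label{eq:symbol}
\symb(\psi)(\lambda w)=(\lambda\psi)\circ\tau_w .
\end{equation}
Since $\nf^m\psi=0$, the values of $\symb(\psi)$ lie in $\Hom_\Delta(N^{\rm ab},k)$.
An element of this space restricts to a character of each lattice in the product \eqref{eq:Nab}, and by continuity almost all of these characters vanish.

\begin{lem}
\label{lem:symbol}
Let $\theta\in\Theta$.
\begin{enumerate}
\item The kernel of $\symb$ is $\Dc[\nf^{m-1}]$.
\item If $\psi\in\Dc[\af_\theta]$, then $\symb(\psi)=\epsilon_\theta\otimes\chi$ for some $\chi\in\Hom_\Delta(N^{\rm ab},k)$ which kills the $\theta$-small elements of each lattice in \eqref{eq:Nab}.
\item If $\chi\in\Hom_\Delta(N^{\rm ab},k)$ lifts to a $\Delta$-homomorphism $N^{\rm ab}\to W_\theta$, then $\epsilon_\theta\otimes\chi$ is the symbol of an element of $\Dc[\af_\theta]$.
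\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:symbol}, the symbol vanishes on $\Dc[\nf^{m-1}]$.
Conversely, suppose that $\symb(\psi)=0$.
The ideal $\Ic$ is generated by the $g_t-1$ and the $x-1$ with $x\in N$.
So $X_N$ is generated by the images of the $\omega_w$ with $\deg w=a$ together with, if $a\geq1$, the images of the subgroups $(x-1)\Ic^{a-1}B$.
The latter images are killed by $\ai$.
It follows that $\ai^{m-1}X_N$ is generated by the elements $\omega_w(h)=\tau_w(h)$ with $\deg w=e-1$ and $h\in H$.

Such a map $\tau_w$ kills $\ell^nF_S$.
It kills $N_0$ too: as $m\geq3$, we can write $w=tw'$ with $\deg w'\geq a+1$, and $tN_0=0$.
Finally, $\psi(\tau_w(tx))=\symb(\psi)(tw)(x)=0$ for every variable $t$ and every $x\in F_S$.
By \eqref{eq:imageH}, $\psi$ vanishes on $\ai^{m-1}X_N$, as required.

(2) The preimage of $\af_\theta$ in $k[t]$ is generated in degrees at most $2\leq m-1$.
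Hence $\ker\epsilon_\theta$ is spanned by products $\lambda w$ as in \eqref{eq:symbol} with $p_\theta(\lambda)=0$.
The symbol of $\psi$ kills these, so it has the form $\epsilon_\theta\otimes\chi$.

Let $F$ be one of the lattices in \eqref{eq:Nab}, and suppose that $\lambda x\in(\af_\theta+\nf^m)F_k$ with $\lambda\notin\af_\theta+\nf^m$.
After multiplying $\lambda$ by suitable variables $t_{i0}$ and changing it modulo $\af_\theta+\nf^m$, we may assume that $\lambda$ is a form of degree $m-1$ with $p_\theta(\lambda)\neq0$.
Choose a monomial which occurs in $p_\theta(\lambda)$, and let $w$ be the product of the $a+1$ variables $t_{i0}$ for which $u_i$ does not divide it.
Then $\epsilon_\theta(\lambda w)\neq0$.
The map $\psi\circ\tau_w$, extended $k$-linearly, vanishes on $(\af_\theta+\nf^m)F_k$. Therefore
\[ \epsilon_\theta(\lambda w)\chi(x)=(\psi\circ\tau_w)(\lambda x)=0. \]

(3) Let $\xi\colon N^{\rm ab}\to W_\theta$ be a lift.
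Its restriction to $H$ gives a $G$-homomorphism $B\to W_\theta$.
Since $W_\theta^\Delta\subset\nf W_\theta$, the image lies in $\nf W_\theta$ by \eqref{eq:imageH}.
So this map kills $\Ic^eB$, and it induces a $\Delta$-homomorphism $\xi'\colon X_N\to W_\theta$.
Let $\psi$ be the coefficient of $u_1\cdots u_e$ in $\xi'$; then $\psi\in\Dc[\af_\theta]$.
For a monomial $w$ of degree $e$ we have
\[ \xi'(\tau_w(x))=w\,\xi(x)=\epsilon_\theta(w)\chi(x)\,u_1\cdots u_e, \]
so $\symb(\psi)=\epsilon_\theta\otimes\chi$.
\end{proof}

\begin{prop}
\label{prop:recover}
An integer $j\geq1$ lies in $S$ if and only if
\begin{equation}
\label{eq:criterion}
\Dc[\af_{\theta_j}]\not\subset\Dc[\nf^{m-1}]+\sum_{\theta\in\Theta_0}\Dc[\af_\theta].
\end{equation}
\end{prop}
\begin{proof}
Let $\Cc\subset\Hom_\Delta(N^{\rm ab},k)$ be the subspace of elements whose restriction to each lattice in \eqref{eq:Nab} is liftable.
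By Lemma \ref{lem:symbol}(2), for each $\theta\in\Theta$ we have $\symb(\Dc[\af_\theta])=\epsilon_\theta\otimes\Cc_\theta$ for some subspace $\Cc_\theta$.
Since $W_\theta$ is a quotient of $A/\nf^{e+1}$, Lemma \ref{lem:symbol}(3) gives $\Cc\subset\Cc_\theta$.

If $\theta$ is not conjugate to any $\theta_i$ with $i\in S$, then $\Cc_\theta=\Cc$ by Lemmas \ref{lem:symbol}(2) and \ref{lem:key}(1).
This applies to all $\theta\in\Theta_0$, and to $\theta_j$ when $j\notin S$.
If $j\in S$, then $F(Z_{\theta_j})$ is a factor of $N^{\rm ab}$, so $\Cc_{\theta_j}\neq\Cc$ by Lemmas \ref{lem:symbol}(3) and \ref{lem:key}(2).

By Lemma \ref{lem:symbol}(1), condition \eqref{eq:criterion} says that $\epsilon_{\theta_j}\otimes\Cc_{\theta_j}$ is not contained in $\sum_{\theta\in\Theta_0}\epsilon_\theta\otimes\Cc$.
The functional $\epsilon_{\theta_j}$ is non-zero and lies in the span of the $\epsilon_\theta$ with $\theta\in\Theta_0$.
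So the condition is equivalent to $\Cc_{\theta_j}\neq\Cc$.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Proposition \ref{prop:split}, only part (3) remains.
Let $\Gcm{m}_K\cong\Gcm{m}_{K'}$ be an isomorphism, with $m\geq3$.
We use it to identify the two groups $G$, and we put primes on the objects attached to $K'$.
The image of $\Gc_K^{(m)}$ in $H/H^{(2)}$ is $\Ic^{m-2}(H/H^{(2)})$, so $J_{m-2}=H^1(H/\Gc_K^{(m)})$.
We thus obtain a $G$-isomorphism $f\colon J_{m-2}\to J'_{m-2}$.
By naturality of $d_2$, we have $\Psi'(f\circ\phi)=\Psi(\phi)$ for all $\phi\in\Hom_G(\Ic,J_{m-2})$.

By Lemma \ref{lem:relations}, $J'_1$ is a free, hence injective, $\Z/\ell^n$-module.
Choose an additive retraction $\rho'\colon J'_{m-1}\to J'_1$, and an additive map $\rho\colon J_{m-1}\to J'_1$ which extends $\rho'\circ f$.
For $\gamma\in J_{m-1}$, part (1) shows that the elements $\gamma'\in J'_{m-1}$ with $\phi_{\gamma'}=f\circ\phi_\gamma$ form a coset of $J'_1$.
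Let $\tilde f(\gamma)$ be the unique one with $\rho'(\gamma')=\rho(\gamma)$.
Then $\tilde f$ is additive and extends $f$.
It is bijective on $J_1$ and on $J_{m-1}/J_1$, hence bijective.
It is equivariant because $\eta\tilde f(\gamma)=f(\eta\gamma)=\tilde f(\eta\gamma)$ for all $\eta\in\Ic$.
Thus $J_{m-1}\cong J'_{m-1}$.

Composition with $\tilde f$ is a $G$-isomorphism $\Hom_G(\Ic,J_{m-1})\to\Hom_G(\Ic,J'_{m-1})$.
It carries a complement $C$ as in part (2) to a complement $C'$ of the same kind for $K'$.
Dividing by $C$ and $C'$ gives $J_m/J_1\cong J'_m/J'_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Consider the fields $K_S$ of \S\ref{sec:invariants}, which do not depend on $n$.
They satisfy (1) by Proposition \ref{prop:tree}.

Fix $S$ and $n$.
Each surjection $G\to\Delta$ defines an $A$-module $\Dc$ from the pair $(G,J_{a+m}/J_a)$ of $K_S$, and hence a set of integers $j$ by condition \eqref{eq:criterion}.
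As $K_S$ is countable, there are only countably many such surjections.
If the pair of $K_{S'}$ is isomorphic to that of $K_S$, we can transport the marking of $K_{S'}$ along the isomorphism.
Proposition \ref{prop:recover} then shows that $S'$ is one of these countably many sets.

Now join $S$ and $S'$ by an edge if their pairs are isomorphic for at least one $n$.
Each vertex of this graph has countably many neighbours, so each connected component is countable.
There are therefore $2^{\aleph_0}$ components, and we take one field $K_S$ from each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $a\leq b'\leq b$, the module $J_{b'}/J_a$ is the submodule of $J_b/J_a$ killed by $\Ic^{b'-a}$.
So the pair $(G,J_b/J_a)$ determines the pair $(G,J_{b'}/J_a)$.
The sufficiency of the two inequalities now follows from Theorem \ref{thm:split}(3).
Their necessity follows from Theorem \ref{thm:family}, with $a=1$ in (1) and $a=0$ in (2).

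Finally, $H/H^{(2)}$ is the second term of the $\ell^n$-central series of $\Gc_K/H^{(2)}$, and $J$ is its dual.
Hence $\Gc_K/H^{(2)}$ determines $(G,J)$, which determines $(G,J_m)$.
The last assertion thus follows from Theorem \ref{thm:family} with $a=0$.
\end{proof}

\end{document}
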